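# Group-affine resolvable designs: optimality beyond the E-criterion, and existence for all block ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morgan and Reck proved that, among resolvable designs with two blocks per replicate, certain *group-affine* designs are E-optimal if they exist. They left A-optimality open when the discordancy coefficient γ exceeds 1/2. We determine optimal concurrence patterns for the A- and D-criteria for all such parameters. We show that group-affine structure is also forced for every Φ_p-criterion with p up to a constant multiple of the smaller block size k₂, but not for every type-1 criterion. Finally, we construct all the required designs with r replicates whenever k₂ ≥ Cr², for any ratio of block sizes. In that range our theorems and those of Morgan and Reck need no existence hypothesis.

## 1. Introduction

### 1.1 Setting

Let $\mathcal D(v,r;k_1,k_2)$ be the class of connected resolvable designs for $v=k_1+k_2$ treatments in $r$ replicates. Each replicate has two blocks, of sizes $k_1\ge k_2\ge2$, and $2\le r\le v-1$. Let $\phi_{ij}$ be the number of treatments common to the large blocks of replicates $i$ and $j$. Put
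$$\bar\theta=\lfloor k_1^2/v\rfloor,\qquad \gamma=k_1^2/v-\bar\theta,\qquad \beta=1-\gamma,$$
$$q=k_1k_2/v,\qquad N=r-1,\qquad y=Nq,\qquad z=y-\gamma .$$

For a design $d$, let $Y_d$ be the $r\times r$ matrix with diagonal entries $y$ and off-diagonal entries $k_1^2/v-\phi_{ij}$. By [MR, Lemma 1], the nonzero eigenvalues of the information matrix are those of $Y_d/q$, together with $v-r-1$ copies of $r$. Hence $Y_d$ lies in the finite set
$$\mathcal Y=\{Y\text{ symmetric positive definite}:\ Y_{ii}=y,\ \ Y_{ij}\in\gamma+\mathbb Z\ (i\ne j)\}.$$

After rescaling, the criteria of interest minimize $\operatorname{tr}f(Y_d)$. The A-criterion has $f(x)=1/x$. The $\Phi_p$-criterion has $f(x)=x^{-p}$ for $p>0$, and the D-criterion $\Phi_0$ has $f(x)=-\log x$. All of these are *type-1* criteria, meaning that $f'<0$, $f''>0$, $f'''<0$ on the range of possible eigenvalues and $f(0+)=\infty$. The E-criterion maximizes the least eigenvalue.

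Let $\pi$ be a partition of the replicates into $n$ groups of sizes $t_1,\dots,t_n$. A design is *group-affine with partition* $\pi$ if $\phi_{ij}=\bar\theta$ within groups and $\phi_{ij}=\bar\theta+1$ between groups. Equivalently, $Y_d$ is the *partition matrix*
$$Y_\pi=zI+(J_{t_1}\oplus\dots\oplus J_{t_n})-\beta J,$$
where $J$ denotes an all-ones matrix. The partition is *uniform* if its group sizes differ by at most one.

### 1.2 Previous results

The best general results I know are those of Morgan and Reck [MR, Theorems 5, 14, 15]. Each assumes that the design in question exists.

* For $\gamma\le1/2$, one-group designs are type-1-optimal.
* For $\gamma\le(r-1)/r$, the E-optimal designs are the group-affine designs with at most $\lfloor1/\beta\rfloor$ groups. The uniform ones with $\lfloor1/\beta\rfloor$ groups are Schur-optimal among these.
* For $\gamma\ge(r-1)/r$, designs with $r$ singleton groups are Schur-optimal.

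Their general constructions for $r\le v-1$ concern $k_1-k_2\le2$. For $\gamma>1/2$ they state that determining an A-optimal design is open. They announce solutions for $r\le4$ and for $k_1-k_2\le2$ (see also [R]), and I claim no priority for those cases.

For weighing designs with run size $3$ modulo $4$, there is a related matrix problem with the single value $\gamma=3/4$. There the optimality of partition matrices is due to Ehlich [E] for D and to Sathe and Shenoy [SS] for A. The idea of replacing one row by a copy of another, used below, comes from Ehlich's argument and from Zykov's symmetrization [Z].

### 1.3 New results

**Theorem 1 (A and D, all parameters).** Let $\gamma>1/2$. For each of the A- and D-criteria:

1. Every minimizer in $\mathcal Y$ is a partition matrix.
2. The minimum is attained at a uniform partition.
3. If $\gamma\ge3/4$, the unique minimizer has $r$ singleton groups.

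The optimum is therefore found by comparing the $r$ uniform partitions, using
$$\det Y_\pi=z^{r-n}(1-\beta S_1)\prod_g(z+t_g),\qquad \operatorname{tr}Y_\pi^{-1}=\frac{r-S_1}{z}+\frac{\beta S_2}{1-\beta S_1},\tag{1}$$
where $S_l=\sum_g t_g/(z+t_g)^l$. These are the usual rank-one update formulas.

**Theorem 2 (smooth criteria).** Let $\gamma>1/2$ and $\mathcal I=[y-N,y+N]$. Let $f$ be convex on $(0,\infty)$ and of class $C^4$ on $\mathcal I$, with $f'''<0$ on $\mathcal I$ and
$$\eta:=\frac{2N\max_{\mathcal I}|f'''|}{f''(y)}\le1,\qquad N\max_{\mathcal I}|f''''|\le\min_{\mathcal I}|f'''|.\tag{2}$$
Then every minimizer of $\operatorname{tr}f(Y)$ in $\mathcal Y$ is a partition matrix. If $\gamma>1/2+\eta/9$, its groups are singletons. The hypotheses hold for $\Phi_p$ whenever $0\le p\le(q-10)/3$.

For each criterion in Theorems 1 and 2, if some minimizing partition is realized by a design, then the optimal designs are *exactly* the group-affine designs with minimizing partitions. The next theorem supplies these designs.

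**Theorem 3 (existence).**

1. There is an absolute constant $C$ such that, if $k_2\ge Cr^2$, every symmetric prescription $\phi_{ij}\in\{\bar\theta,\bar\theta+1\}$ is realized by a design.
2. Suppose $k_1-k_2\le2$, $\gamma>1/2$, $v$ is sufficiently large and $r\le v/30$. Then every partition with at most seven groups is realized.

Part 2 includes the four-group designs of [MR, Theorem 28], which were found there by search for $v\le45$. Combining part 1 with the optimality theorems gives the following.

**Corollary.** Let $k_2\ge Cr^2$.

* A uniform group-affine design is A-optimal, and likewise for D. One may take one group if $\gamma\le1/2$. Otherwise the number of groups is determined by (1).
* If $\gamma>1/2$ and $0\le p\le(q-10)/3$, every $\Phi_p$-optimal design is group-affine.
* All three results of [MR] listed in §1.2, including the characterization of E-optimal designs, hold unconditionally.

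Outside the ranges of Theorem 3, our results give bounds whose attainment depends on existence, as in [MR]. I do not settle $\Phi_p$ for all larger $p$. Section 6 shows that Theorem 2 fails for arbitrary type-1 criteria.

## 2. Preliminaries

In §§2–4 assume $\gamma>1/2$. Since $q=k_1-k_1^2/v\ge k_2/2$, we have $q=m+\beta$ for an integer $m\ge1$.

If $m=1$, then $q<3/2$. This forces $k_2=2$ and $v\le7$, so $\beta=1-4/v\le3/7$. Thus in all cases
$$\xi:=\beta/m\le3/7,\qquad \beta\xi<1/5,\qquad y=(1+\xi)Nm<2Nm.\tag{3}$$

Suppose a symmetric matrix has diagonal $y$ and off-diagonal entries in $\{\gamma,-\beta\}$. By Gershgorin's theorem its spectrum lies in
$$[y-N\gamma,\ y+N\gamma]\subset(0,\,2Nm].\tag{4}$$
In particular, it belongs to $\mathcal Y$.

**Lemma 4.** If $f$ is strictly convex and $Y$ minimizes $\operatorname{tr}f$ on $\mathcal Y$, then every principal submatrix of $Y$ has least eigenvalue at least $Nm$.

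*Proof* (compare [MR, Theorem 7]). Let $\ell\le y$ be the least eigenvalue of $Y$. By Jensen's inequality,
$$\operatorname{tr}f(Y)\ge f(\ell)+Nf\big((ry-\ell)/N\big).$$
The right side is strictly decreasing for $\ell\le y$. The singleton partition matrix $(y+\beta)I-\beta J$ attains this bound with $\ell=Nm$. Hence the minimizer has $\ell\ge Nm$, and interlacing finishes the proof. ∎

## 3. Proof of Theorem 1

Let $Y$ minimize A or D on $\mathcal Y$. In the A case put $T=\operatorname{tr}Y^{-1}$.

### Step 1. A bound for each row

Let $R_i$ be the inverse of the matrix obtained from $Y$ by deleting row and column $i$. Let $a$ be the off-diagonal part of column $i$, and put $\omega_i=a^\top R_ia$. Then
$$\det Y=\frac{y-\omega_i}{\det R_i},\qquad \operatorname{tr}Y^{-1}=\operatorname{tr}R_i+\frac{1+a^\top R_i^2a}{y-\omega_i}.$$

Replace $a$ by $a_\circ=-\beta\mathbf 1$. Lemma 4 gives
$$\omega_\circ:=a_\circ^\top R_ia_\circ\le\beta\xi<y,\qquad a_\circ^\top R_i^2a_\circ\le\frac{\beta\xi}{Nm},$$
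so the new matrix lies in $\mathcal Y$.

Put $\alpha=0$ for D, and $\alpha=(y-\omega_i)/(1+a^\top R_i^2a)\le y$ for A. In both cases minimality gives
$$\omega_i+\alpha\,a^\top R_i^2a\ \le\ \omega_\circ+\alpha\,a_\circ^\top R_i^2a_\circ\ \le\ \beta\xi\Big(1+\frac{\alpha}{Nm}\Big).\tag{5}$$
In particular, $\omega_i\le\beta\xi(2+\xi)$.

### Step 2. Every off-diagonal entry is γ or −β

Fix $i\ne j$. Order these indices last and write
$$Y=\begin{pmatrix}Y_0&a&b\\a^\top&y&x\\b^\top&x&y\end{pmatrix}.$$
Put $R=Y_0^{-1}$ and
$$\omega_a=a^\top Ra,\qquad \omega_b=b^\top Rb,\qquad c=a^\top Rb,\qquad e=a^\top R^2b.$$
If $r=2$, these four numbers are zero. The formula $a^\top Ra=\max_w(2a^\top w-w^\top Y_0w)$ shows that $\omega_a\le\omega_i$ and $\omega_b\le\omega_j$.

The Schur complement $S$ of $Y_0$ has determinant $(y-\omega_a)(y-\omega_b)-(x-c)^2$. Block inversion gives
$$\kappa:=\operatorname{tr}Y^{-1}-\operatorname{tr}R=\frac{(y-\omega_b)(1+a^\top R^2a)+(y-\omega_a)(1+b^\top R^2b)-2(x-c)e}{\det S}.\tag{6}$$
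Moreover, $\kappa\ge\operatorname{tr}S^{-1}\ge2/y$.

Now vary $x$, holding $\kappa$ fixed. The numerator of (6) minus $\kappa\det S$ equals $\kappa(x-x_*)^2$ plus a constant, where $x_*=c+e/\kappa$. Consequently, moving $x$ strictly closer to both $c$ and $x_*$ preserves positive definiteness and strictly improves both criteria.

By Cauchy–Schwarz, Lemma 4 and Step 1,
$$|c|,\ |x_*|\ \le\ \beta\xi(2+\xi)\Big(1+\frac{y}{2Nm}\Big)=\frac{\beta\xi(2+\xi)(3+\xi)}2\le\frac{612}{343}\beta<\beta+\frac12.\tag{7}$$
If $x\ge\gamma+1$ or $x\le-\beta-1$, moving $x$ one unit towards zero therefore improves $Y$. Hence $x\in\{\gamma,-\beta\}$.

If $\gamma\ge3/4$, then $\beta,\xi\le1/4$, and $\beta\xi(2+\xi)(3+\xi)/2<1/4\le\gamma-1/2$. In this case replacing $x=\gamma$ by $-\beta$ is also an improvement. This proves part 3.

We can now sharpen Step 1. By (4), $a^\top R_i^2a\ge\omega_i/(2Nm)$ in (5). With $s=\alpha/(Nm)\in[0,2]$, this yields
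$$\omega_i\le\beta\xi\,\frac{1+s}{1+s/2}\le\frac32\beta\xi<\frac3{10}<\frac35\gamma.\tag{8}$$

### Step 3. If x = γ, then a = b

Suppose $x=\gamma$ and $\delta=a-b\ne0$. Write $Y=Y_{ab}$. Let $Y_{aa}$ and $Y_{bb}$ be obtained by replacing $b$ by $a$, and $a$ by $b$, respectively. Both lie in $\mathcal Y$ by (4).

Put $P_{ab}(s)=\det(Y_{ab}+sI)$, define $P_{aa}$ and $P_{bb}$ similarly, and let $R(s)=(Y_0+sI)^{-1}$. Expanding the three Schur complements gives
$$P_{aa}+P_{bb}-2P_{ab}=2L,\qquad L(s)=\det(Y_0+sI)\,g(s),\tag{9}$$
where
$$g(s)=\big(\gamma-a^\top R(s)a\big)\,\delta^\top R(s)\delta+\big(a^\top R(s)\delta\big)^2.$$

This expression is unchanged if a multiple of $\delta$ is added to $a$. We may therefore replace $a$ in it by the fixed vector $a_0\in a+\mathbb R\delta$ satisfying $a_0^\top R\delta=0$. By (8), $\omega_0:=a_0^\top Ra_0\le\omega_a<3\gamma/5$. Thus $g(0)>0$ and $L(0)>0$.

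For D, (9) now shows that $Y_{aa}$ or $Y_{bb}$ has larger determinant than $Y$, a contradiction.

For A, the eigenvalues of $R$ lie in $[1/(2Nm),\,1/(Nm)]$. Therefore
$$\frac{g'(0)}{g(0)}=\frac{a_0^\top R^2a_0}{\gamma-\omega_0}-\frac{\delta^\top R^2\delta}{\delta^\top R\delta}\le\frac1{Nm}\Big(\frac{\omega_0}{\gamma-\omega_0}-\frac12\Big)<\frac1{Nm}<\frac2y\le\kappa .$$
It follows that $L'(0)/L(0)<\operatorname{tr}R+\kappa=T$. Since $P_{ab}'(0)=TP_{ab}(0)$, equation (9) gives
$$\big(P_{aa}'(0)-TP_{aa}(0)\big)+\big(P_{bb}'(0)-TP_{bb}(0)\big)<0 .$$
So $Y_{aa}^{-1}$ or $Y_{bb}^{-1}$ has trace less than $T$, again a contradiction.

The relation "$i=j$ or $Y_{ij}=\gamma$" is therefore transitive, and $Y$ is a partition matrix. This proves part 1.

### Step 4. Uniformity

Choose a minimizing partition with the fewest groups, and suppose $t_2\ge t_1+2$. Vary $t_1$ and $t_2$ with their sum fixed, allowing $t_1=0$, which merges the two groups.

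By (1), with $z+s$ in place of $z$, the polynomial $\det(Y_\pi+sI)$ is affine in the product $t_1t_2$. Hence $\det Y_\pi$ is affine in this product, and $\operatorname{tr}Y_\pi^{-1}$ is a ratio of affine functions with positive denominator. Each criterion is thus strictly monotone or constant between the merged and balanced values of the product.

Our product lies strictly between those values, so the criterion must be constant. Merging then gives a minimizer with fewer groups, a contradiction. ∎

## 4. Proof of Theorem 2

Scale $f$ so that $f''(y)=2$, and put $\Lambda=\max_{\mathcal I}|f'''|=\eta/N$. Let $Y=yI+Z$ be a minimizer.

### Step 1. Bounding the entries

The function $g(\zeta)=f(y+\zeta)-f(y)-f'(y)\zeta$ is convex and nonnegative, and $Z$ minimizes $\operatorname{tr}g(Z)$. For $|\zeta|\le N$, Taylor's theorem gives
$$|g(\zeta)-\zeta^2|\le\zeta^2/6,\qquad |g'(\zeta)-2\zeta|\le\Lambda\zeta^2/2.\tag{10}$$

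Comparison with the singleton partition gives
$$\operatorname{tr}g(Z)\le\tfrac76\beta^2N(N+1)\le\tfrac7{12}N^2.$$
Since $g(\pm N)\ge\frac56N^2$, convexity places the spectrum of $Z$ in $(-N,N)$. Then (10) shows that the Frobenius norm satisfies $\|Z\|_F<N$.

Let $\varrho_i$ be the Euclidean norm of row $i$ of $Z$. We claim that
$$|Z_{ij}|\le\tfrac12+\tfrac14\Lambda\varrho_i\varrho_j.\tag{11}$$
We may assume $|Z_{ij}|>1/2$. For $0\le s\le1$, form $Z(s)$ by subtracting $s\operatorname{sgn}Z_{ij}$ from entries $(i,j)$ and $(j,i)$. No entry exceeds its original absolute value. Thus $\|Z(s)\|_F<N<y$, and $yI+Z(1)\in\mathcal Y$.

By (10), $g'(Z(s))-2Z(s)=Z(s)H(s)Z(s)$ for a matrix $H(s)$ of operator norm at most $\Lambda/2$. Hence
$$\frac{d}{ds}\operatorname{tr}g(Z(s))\le-4(|Z_{ij}|-s)+\Lambda\varrho_i\varrho_j.$$
The integral of the left side over $[0,1]$ is nonnegative by minimality. This proves (11).

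Taking Euclidean norms over $j\ne i$ in (11) gives $\varrho_i\le\frac12\sqrt N+\frac14\varrho_i$, so $\varrho_i\le\frac23\sqrt N$. Substituting back,
$$|Z_{ij}|\le\tfrac12+\tfrac\eta9<1 .$$
Thus $Z_{ij}\in\{\gamma,-\beta\}$, and only $-\beta$ is possible if $\gamma>1/2+\eta/9$.

### Step 2. Symmetrization

Put $X=Y-zI$, which has diagonal $\gamma$. Suppose $X_{ij}=\gamma$ but rows $i$ and $j$ of $X$ differ. Then $r\ge3$. For $|\tau|\le1$ define
$$E=e_ie_i^\top-e_je_j^\top,\qquad W=I+\tau E,\qquad X_\tau=W^{1/2}XW^{1/2}.$$
Let $h(x)=f(z+x)$ and $F(\tau)=\operatorname{tr}h(X_\tau)$.

We have $\operatorname{tr}X_\tau=\gamma r$ and $\operatorname{tr}X_\tau^2\le\gamma^2r^2$. Each eigenvalue $x$ of $X_\tau$ therefore satisfies
$$(x-\gamma)^2\le\frac{r-1}{r}(\gamma^2r^2-\gamma^2r)=\gamma^2N^2.$$
So $z+x\in\mathcal I$. Also $z\in\mathcal I$.

Replacing index $j$ by a copy of $i$ changes $X$ to $QXQ^\top$, where $Q$ is a 0–1 matrix with $Q^\top Q=I+E$. This matrix has the spectrum of $X_1$, and $zI+QXQ^\top\in\mathcal Y$ by (4). The same holds with $i$ and $j$ exchanged. Hence $F(\pm1)\ge F(0)$. We obtain a contradiction by proving that $F$ is strictly concave.

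First let $h(x)=x^k$, and put $K_l=X(WX)^l$. Then
$$F''=k\sum_{l+l'=k-2}\operatorname{tr}(EK_lEK_{l'}).$$
Write $u=e_i+e_j$ and $w=e_i-e_j$. For symmetric $K$ and $\tilde K$,
$$4\operatorname{tr}(EKE\tilde K)=(u^\top Ku)(w^\top\tilde Kw)+(w^\top Kw)(u^\top\tilde Ku)+2(u^\top Kw)(u^\top\tilde Kw).$$
For $K_0=X$ we have $u^\top Xu=4\gamma$ and $u^\top Xw=w^\top Xw=0$. For $l\ge1$ we have $K_l=V^\top X_\tau^{\,l-1}V$, where $V=W^{1/2}X$.

Let $a_\mu$ and $b_\mu$ be the coordinates of $Vu$ and $Vw$ in an orthonormal eigenbasis of $X_\tau$, with eigenvalues $x_\mu$. Using square brackets for divided differences, we obtain
$$F''=2\gamma\sum_\mu h'[0,0,x_\mu]\,b_\mu^2+\frac12\sum_{\mu,\nu}h'[0,0,x_\mu,x_\nu]\,\big(a_\mu^2b_\nu^2+a_\mu b_\mu a_\nu b_\nu\big).\tag{12}$$
By linearity this holds for all polynomials. Polynomial approximation in $C^4$ extends it to our $h$, since both $F$ and the right side of (12) converge uniformly in $\tau$.

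Now $|a|^2\le4\gamma^2r\le6\gamma^2N$. Also $|b|^2\ge1$, because the two rows differ. The mean value theorem for divided differences and (2) give
$$F''\le|b|^2\Big(-\gamma\min_{\mathcal I}|f'''|+\tfrac16|a|^2\max_{\mathcal I}|f''''|\Big)\le-\gamma\beta\min_{\mathcal I}|f'''|<0 .$$
This is the required contradiction. So $X_{ij}=\gamma$ forces equal rows, and $Y$ is a partition matrix.

### Step 3. The Φ_p-criteria

Here $f''$ is a positive multiple of $x^{-p-2}$. Put $\epsilon=(p+3)/(q-1)\le1/3$. Then
$$\eta=\frac{2(p+2)}{q-1}\Big(\frac q{q-1}\Big)^{p+2}\le2\epsilon e^{\epsilon}<1,$$
$$\frac{N\max_{\mathcal I}|f''''|}{\min_{\mathcal I}|f'''|}=\epsilon\Big(\frac{q+1}{q-1}\Big)^{p+3}\le\epsilon e^{2\epsilon}<1.$$
Thus (2) holds. ∎

## 5. Proof of Theorem 3

### 5.1 Arbitrary block sizes

We use the following known result (see [KL] and the earlier work of Liu and Zhan cited there). *Every sufficiently large integer $n\equiv5\pmod{24}$ is a sum of five squares of primes, each prime being $(1+o(1))\sqrt{n/5}$.*

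Put $k=k_2$, $\rho=k/v\le1/2$ and $\lambda=\lfloor k^2/v\rfloor$. By complementation, it suffices to find $r$ subsets of size $k$ of a $v$-set with pairwise intersections $\lambda+\delta_{ij}$, for prescribed $\delta_{ij}\in\{0,1\}$.

Suppose first that $\rho r\le1$. Then $\lambda\le k/r$, so $(r-1)(\lambda+1)\le k$ when $k\ge r^2$. Give each pair of sets $\lambda+\delta_{ij}$ points belonging to no other set, and fill each set to size $k$ with private points. This uses at most $rk\le v$ points.

Now assume $\rho r>1$. We describe a point by its *column*, the subset of $[r]=\{1,\dots,r\}$ listing the sets that contain it.

**Building blocks.** For a prime $P>r$ and a set $S\subset\mathbb F_P$ of size $s$, take the columns
$$\{i\in[r]:a+bi\in S\},\qquad (a,b)\in\mathbb F_P\times\mathbb F_P^{*}.$$
Call this list a $(P,s)$-orbit. It uses $P(P-1)$ points. It contributes $s(P-1)$ to each set size and $s(s-1)$ to each intersection.

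**The number of points.** Fix a sufficiently large absolute constant $K\ge200$, and choose a prime $P\in[Kr,2Kr]$. Then $\rho P>200$. Put
$$M=\Big\lfloor\frac v{P(P-1)}\Big\rfloor-10.$$
Since $\rho M\ge C/(4K^2)-6$, we may choose $C$ so that $\rho M\ge100$. In particular, $M\ge200$.

The remainder $v'=v-MP(P-1)$ lies in $[10P(P-1),11P(P-1))$. Write the largest integer $n\le v'$ with $n\equiv5\pmod{24}$ as $P_1^2+\dots+P_5^2$, with primes $P_l\in[P,2P]$. The quoted result permits this because $K$ is large. Then
$$v=MP(P-1)+\sum_{l=1}^5P_l(P_l-1)+D,\qquad 5P\le D\le11P.$$

**The set sizes.** For each $l$ take one $(P_l,s_l)$-orbit with $s_l=\lfloor\rho P_l\rfloor$. Each set still needs
$$k-\sum_ls_l(P_l-1)=\rho MP(P-1)+w$$
points, where $0\le w\le16P$. Write this integer as $U(P-1)+c$ with $0\le c<P-1$. Then $|U-\rho MP|\le17$.

Take $M$ orbits for the prime $P$ whose parameters $s$ sum to $U$ and differ by at most one. Each satisfies $|s-\rho P|\le2$. Add $c$ full columns and $D-c$ empty columns. We now have exactly $v$ points, all sets have size $k$, and all intersections have a common size $\lambda_0$.

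**The common intersection.** For $i\ne j$,
$$\lambda_0-k^2/v=\sum_{\text{columns }T}(1_{i\in T}-\rho)(1_{j\in T}-\rho).$$
A $(P,s)$-orbit with $s=\rho P+\zeta$ contributes
$$\zeta^2-(1-2\rho)\zeta-\rho(1-\rho)P$$
to this sum. Each of the $M$ main orbits therefore contributes between $-\rho P-1$ and $-\rho P/4$. Each of the five other orbits contributes between $-2\rho P-1$ and $0$. Each remaining column contributes between $0$ and $1$. Hence
$$-2M\rho P\le\lambda_0-k^2/v\le-M\rho P/4+11P<0,$$
and so $0\le\lambda-\lambda_0\le2M\rho P$.

Arrange all but at most two of the main orbits into pairs with equal parameters. Reserve two pairs, and form at least $M/10$ disjoint quadruples from the other pairs.

For an integer $0\le d\le\rho P/2$, change the parameters of a pair from $(s,s)$ to $(s+d,s-d)$. The new parameters lie in $[0,P]$. Set sizes are unchanged, and every intersection increases by $2d^2$.

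By Lagrange's four-square theorem, a quadruple can thus add $2\ell$ for any integer $0\le\ell\le(\rho P)^2/4$. Since $(M/10)\lfloor(\rho P)^2/4\rfloor\ge M\rho P$, we can make the common intersection equal to $\lambda$ or $\lambda-1$.

**Individual intersections.** Generate the two orbits of a reserved pair by $S\cup\{0\}$ and $S\cup\{1\}$, where $0,1\notin S$. For each $i<j$ there is a unique $(a,b)$ with $a+bi=0$ and $a+bj=1$. Its two columns have the form $T\cup\{i\}$ and $T\cup\{j\}$, with $i,j\notin T$.

Replacing these columns by $T\cup\{i,j\}$ and $T$ raises intersection $(i,j)$ by one. It changes no other intersection and no set size. Different pairs $i<j$ use different $(a,b)$, so these replacements can be made independently.

The two reserved pairs therefore let us add $0$, $1$ or $2$ to each intersection separately. This gives the required values $\lambda+\delta_{ij}$. The design is connected, because $q\ge k/2>1$ makes $Y_d$ strictly diagonally dominant. ∎

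### 5.2 Nearly equal block sizes

We use de Launey's theorem [L], also stated in [LG, Theorem 1.1]. *For $4\mid L$, there are at least $(1/3-o(1))L$ mutually orthogonal vectors in $\{\pm1\}^L$.*

The hypotheses of part 2 mean that $\mu=k_1-k_2\in\{1,2\}$ and $v\equiv\mu\pmod4$ [MR, Corollaries 21–23]. Encode each replicate as a $\pm1$ vector with sum $\mu$. Concurrences $\bar\theta+1$ and $\bar\theta$ then correspond to inner products $\mu$ and $\mu-4$, respectively.

For each group $g$, choose nonconstant rows $a_g$ and $b_g$ of normalized Hadamard matrices of orders $12$ and $8$, using different rows for different groups.

Let $T<2r$ be the least power of two that is at least the largest group size. Let $c_1,\dots,c_T$ be the rows of a normalized Hadamard matrix of order $T$ with its first column deleted. Distinct $c_l$ have inner product $-1$.

Put $L=v-\mu-12(T-1)-8$. Then $4\mid L$ and $L\ge v/5\ge6r$. For large $v$ there are $r+1$ mutually orthogonal sign vectors of length $L$. Normalize one of them to be all ones. The others, denoted $w_{gl}$, then have sum zero.

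Assign to member $l$ of group $g$ the vector
$$(\mathbf 1_\mu,\ a_g\otimes c_l,\ b_g,\ w_{gl}).$$
It has length $v$ and sum $\mu$. Inner products equal $\mu$ between groups and $\mu-12+8=\mu-4$ within groups. The design is connected by (4). ∎

*Remark.* Young [Y] recently constructed $L-O(L^{3/4})$ orthogonal sign vectors of length $L$ for $4\mid L$. Using this for both the $c_l$ and the $w_{gl}$ extends the range to $r+12\max_g t_g\le(1-\varepsilon)v$, for fixed $\varepsilon>0$ and large $v$.

## 6. Two complements

### 6.1 The A-optimal group size

Let $\gamma>1/2$, and define
$$t_*=\beta\big(z+r+\sqrt{z(z+r)}\big)-z,\qquad u_*=\frac1{z+t_*}.$$
Then $(1-\beta ru_*)^{-2}=1+r/z$. For replicate $i$ in group $g$ put $u_i=1/(z+t_g)$, and let $\bar u$ be the mean of the $u_i$. Since $S_l=\sum_iu_i^l$, completing the square in (1) gives
$$\operatorname{tr}Y_\pi^{-1}=A_0+\frac{\beta}{1-\beta r\bar u}\Big(\sum_i(u_i-u_*)^2+\frac{r^2}{z}(\bar u-u_*)^2\Big),$$
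where $A_0$ does not depend on $\pi$. As $q\to\infty$, uniformly in $r$ and $\pi$,
$$\operatorname{tr}Y_\pi^{-1}-A_0=\big(1+O(1/q)\big)\frac{\beta}{z^2(z+t_*)^2}\sum_gt_g(t_g-t_*)^2 .$$

For example, let $k_1-k_2=2$ with $k_1$ even. Then $\beta=\frac12-\frac1v$ and $q=\frac v4-\frac1v$, so $t_*=r/4+O(1)$. The last sum is $O(r)$ for the uniform four-group partition. For every other uniform partition it is at least $r(r/20-O(1))^2$.

Thus, for all large $r$, the A-optimal uniform partition has four groups. The best E-optimal partition for these parameters has two.

### 6.2 Theorem 2 does not extend to every type-1 criterion

**Proposition 5.** There are infinitely many settings with $\gamma>1/2$ in which, for some type-1 criterion, no group-affine design is optimal.

*Proof.* Take $r=10$ and $(k_1,k_2)=(3l,2l)$, with $l\equiv2\pmod5$ large. Then $\beta=2/5$. By Theorem 3 there is a design $d$ with
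$$Y_d-zI=I+B-\tfrac25J,$$
where $B$ is the adjacency matrix of the 10-cycle. This matrix has least eigenvalue $-1$ and exactly $30$ entries equal to $\gamma$.

Suppose $Y_\pi-zI$ also has least eigenvalue at least $-1$. The determinant formula in (1), with $z$ replaced by $1$, gives $\sum_gt_g/(1+t_g)\le5/2$. Jensen's inequality then gives $\sum_gt_g^2\ge30$. Equality would require every $t_g=3$, which is impossible for $r=10$. So $Y_\pi-zI$ has more than $30$ entries equal to $\gamma$, and $\operatorname{tr}Y_\pi^2>\operatorname{tr}Y_d^2$.

Hence every partition matrix either has a larger trace of the square than $Y_d$ or has an eigenvalue below $z-1$. Take
$$f(x)=(x-qrv)^2+K\max(z-1-x,0)^4+\varepsilon/x,$$
with $K$ large and then $\varepsilon>0$ small. This is a type-1 function on $(0,qrv)$, which contains all possible eigenvalues. Since all the matrices have the same trace, $\operatorname{tr}f(Y_d)<\operatorname{tr}f(Y_\pi)$ for each of the finitely many partitions $\pi$. ∎
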